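\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{The dimension of harmonic measure for Kolmogorov-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the boundary of an arbitrary open set is felt by solutions of the Dirichlet problem for a homogeneous Kolmogorov-type operator. In space-time, harmonic measure lives on a set of less than full homogeneous dimension. Our main result concerns domains that constrain only the position of the particle. The law of the exit position is always singular with respect to Lebesgue measure. For the kinetic equation in the plane it lives on a set of dimension at most $2-\varepsilon_0$, with $\varepsilon_0>0$ absolute, as in Bourgain's theorem. The theorems of Makarov and Jones--Wolff, on the other hand, fail: there is a Jordan domain for which the dimension exceeds one.
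\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to measure the part of the boundary that determines the solution of the Dirichlet problem for an equation of Kolmogorov type, when no regularity is imposed on the domain. Our models are the theorems of \O ksendal, Makarov, Jones--Wolff and Bourgain on classical harmonic measure.

We consider in $\R^{N+1}$ the operators
\begin{equation}\label{L}
\LL=\operatorname{div}(A\nabla)+\langle Bx,\nabla\rangle-\partial_t
\end{equation}
studied in \cite{LP,KLT}. The variable $x$ is split into blocks $x^{(j)}\in\R^{p_j}$, $0\le j\le n$. The constant matrix $A$ acts only on $x^{(0)}$, where it is symmetric and positive definite. The drift is given by $(Bx)^{(0)}=0$ and $(Bx)^{(j)}=B_jx^{(j-1)}$, with $B_j$ surjective. Such an operator is hypoelliptic, and it is homogeneous on a Lie group $\K=(\R^{N+1},\circ)$ of homogeneous dimension $Q+2$, where $Q=\sum_j(2j+1)p_j$. The basic example, with $n=1$, is the kinetic operator
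\[
\tfrac12\Delta_v+\langle v,\nabla_q\rangle-\partial_t,\qquad v,q\in\R^d .
\]

For $\Omega\subset\R^{N+1}$ open and $z\in\Omega$, the \emph{harmonic measure} $\omega^z_\Omega$ is the law of the point at which the diffusion generated by $\LL$, started at $z$, leaves $\Omega$. If $\Omega$ is bounded, the Perron--Wiener solution with bounded Borel datum $f$ is
\[
H_f^\Omega(z)=\int f\,d\omega_\Omega^z ;
\]
see \cite{BH}. We say that a Borel set \emph{carries} a measure if its complement is a null set.

In kinetic theory a wall constrains the position of a particle and not its velocity. Let $n\ge1$ and $d=p_n$. We call $x^{(n)}\in\R^d$ the \emph{position}, and we write $X_t$ for the position of the diffusion. Given an open set $D\subset\R^d$, let $\tau$ be the exit time of $X$ from $D$. For a starting point $x$ with $x^{(n)}\in D$, put
\[
\nu^x_D(F)=\PP^x(\tau<\infty,\ X_\tau\in F).
\]
This is the projection onto $\partial D$ of the harmonic measure of the cylinder $\{x^{(n)}\in D\}$. Our main result describes its size.

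\begin{theorem}\label{main}
Let $n\ge1$ and $d\ge2$.
\begin{itemize}
\item[(i)] For every open $D\subset\R^d$ there is a Borel set $F\subset\partial D$ of Lebesgue measure zero that carries all the measures $\nu_D^x$. These measures vanish on sets of zero $\HH^{d-1}$ measure.
\item[(ii)] If $n=1$ and $d=2$, one can choose $F$ with $\dim_H F\le2-\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant.
\item[(iii)] There are a bounded domain $D\subset\R^d$ and a point $x$ such that $\nu_D^x$ is not carried by any set of dimension less than $d-1+10^{-3}$. The domain is homeomorphic to a ball, and it is a Jordan domain if $d=2$.
\end{itemize}
\end{theorem}

Thus, for the planar kinetic equation, the supremum over all domains of the dimension of the exit law lies strictly between $1$ and $2$. For general open subsets of space-time there is a dimension drop for every operator \eqref{L}.

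\begin{theorem}\label{spacetime}
There is $\varepsilon=\varepsilon(\LL)>0$ with the following property. For every open $\Omega\subset\R^{N+1}$, all the measures $\omega_\Omega^z$ are carried by one Borel set whose Hausdorff dimension, in the homogeneous metric of $\K$, is at most $Q+2-\varepsilon$.
\end{theorem}

In terms of the Dirichlet problem, Theorem \ref{main} says that data on the wall outside $F$ are ignored, at all velocities and all times.

\begin{corollary}\label{cor1}
Let $D$ and $F$ be as in Theorem \ref{main}(i) or (ii). Let $\Omega$ be the intersection of $\{x^{(n)}\in D\}$ with a bounded open set. If two bounded Borel functions $f,g$ on $\partial\Omega$ agree wherever $x^{(n)}\in D\cup F$, then $H_f^\Omega=H_g^\Omega$.
\end{corollary}

Friction and external forces make no difference.

\begin{corollary}\label{cor2}
Theorem \ref{main} with $n=1$ holds, with the same sets and constants, for the Langevin process $dX=V\,dt$, $dV=b(t,X,V)\,dt+dW$, considered up to its explosion time, for every locally bounded Borel field $b$.
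\end{corollary}

Let us place these results in context. One may ask two basic questions about the Dirichlet problem in a general open set: at which boundary points the datum is attained, and which boundary points influence the solution. For \eqref{L}, Kogoj, Lanconelli and Tralli \cite{KLT} answered the first by a series of potentials. The capacitary criterion of Evans--Gariepy type \cite{EG}, which they left open, has since been proved by Garofalo \cite{Ga}. The second question has been studied for $C^{3,1}$ domains by Ramil and Rousset \cite{RR}, and for domains of Lipschitz type by Litsg\aa rd and Nystr\"om \cite{LN}, among others. We know of no earlier dimension bound for arbitrary open sets when $n\ge1$.

For the Laplacian, \O ksendal \cite{Ok} showed that planar harmonic measure is singular with respect to area. Its dimension is $1$ for simply connected plane domains (Makarov \cite{Mak}) and at most $1$ for all plane domains (Jones and Wolff \cite{JW}). In $\R^d$ it is at most $d-\varepsilon_d$ (Bourgain \cite{Bo}), and in $\R^3$ it can exceed $2$ (Wolff \cite{Wo}). Badger and Genschaw \cite{BG} extended Bourgain's theorem to the heat equation. Theorem \ref{spacetime} extends their upper bound to \eqref{L}. Its proof uses Bourgain's alternative between small and large Hausdorff content, in a mean porosity form close to \cite{KR}.

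Theorem \ref{main} does not follow from Theorem \ref{spacetime}, since a small set in phase space can project onto all of $\partial D$. Bourgain's argument does not apply directly either. The position is not a Markov process. Moreover, for $n=1$ the natural boxes project onto tubes of length $\ell$ and width $\ell^{3/2}$, whose direction depends on the path, and such tubes do not form a nested family. We therefore look for holes in the one-dimensional slices of the obstacle across the motion. An $L^2$ estimate, of the kind used for projections \cite{Ka} and visible parts \cite{Or1}, shows that a sufficiently large family of slices without holes stops almost every particle.

The domain in (iii) is bounded by a snowflake, as in \cite{Wo}, but the mechanism is different. Its walls are nearly parallel to the incoming particles and sort them by direction, so that the exit point records part of the velocity. Orponen \cite{Or2} recently constructed planar sets with visible parts of dimension $3/2$. That result concerns sets seen along straight lines, one direction at a time, whereas (iii) concerns a hitting law averaged over random curves.

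We have not decided whether the bound $d-\varepsilon$ in (ii) holds when $d\ge3$ or $n\ge2$. For $n=1$, the count in Lemma \ref{first} leads to the exponent $(4d-3)/3$, which is less than $d$ only in the plane. Our constants are not meant to be optimal.

Section \ref{s2} recalls the structure of $\LL$, Section \ref{s3} collects the tools on harmonic measure and coverings, and Section \ref{s4} contains the key estimate. Theorem \ref{spacetime} and Theorem \ref{main}(i) are proved in Section \ref{s5}. Parts (ii) and (iii), which are the main work, occupy Sections \ref{s6} and \ref{s7}. The corollaries are proved in Section \ref{s8}.

\section{Structure of $\LL$ and of its diffusion}\label{s2}

We refer to \cite{LP} for the facts about $\LL$ used here. The group law of $\K$ is
\[
(x,t)\circ(\xi,s)=(\xi+e^{-sB}x,\,t+s).
\]
The dilation by $r$ multiplies $x^{(j)}$ by $r^{2j+1}$ and $t$ by $r^2$. We fix a left-invariant distance $\varrho$ that is homogeneous of degree one \cite{HS}. Its balls have volume $cr^{Q+2}$.

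The fundamental solution $\Gamma(z,\zeta)$ is left-invariant, homogeneous of degree $-Q$, and smooth off the diagonal. It is positive when the time coordinate of $\zeta$ is smaller than that of $z$, and zero otherwise. In particular
\begin{equation}\label{gamma}
\Gamma(z,\zeta)\le C\varrho(z,\zeta)^{-Q}.
\end{equation}
The diffusion started at $z=(x,t_0)$ is $Z_t=(Y_t,t_0-t)$, where $dY=BY\,dt+\sqrt{2A}\,dW$ and $Y_0=x$. Its law is invariant under left translations and, after rescaling time, under dilations.

For $n\ge1$ put $X=Y^{(n)}$ and $V=\dot X$. The $n$-th derivative of $X$ is $B_n\cdots B_1Y^{(0)}$, a nondegenerate Brownian motion in $\R^d$. A linear change of coordinates in $\R^d$ does not affect Theorem \ref{main}. We may therefore assume there that $Y=(X^{(n)},\dots,\dot X,X)$, where the $n$-th derivative $X^{(n)}$ is a standard Brownian motion. Since $Y_t$ is a nondegenerate Gaussian vector for $t>0$, we have two further facts.
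\begin{itemize}
\item[(P1)] The pair $(X_t,V_t)$ has a bounded density, uniformly for $t$ in compact subsets of $(0,\infty)$.
\item[(P2)] Fix $t_1>0$ and write $X_t=\xi+\gamma(t)$ for $t\ge t_1$, with $\xi=X_{t_1}$. Then $\gamma$ is $C^1$, and $\xi$ has a density conditionally on $\gamma$.
\end{itemize}
For (P2), note that $\gamma$ depends only on the other blocks of $Y_{t_1}$ and on the noise after $t_1$.

We write $\HH^s_\infty$ for Hausdorff content. The upper density of a set $J\subset\mathbb N$ is $\limsup_k k^{-1}\#\{j\in J:j<k\}$, and lower density is defined in the same way. Constants $c,C$ may change from line to line.

\section{Harmonic measure and solid points}\label{s3}

The first lemma lets us replace a positive probability by one close to $1$.

\begin{lemma}\label{zeroone}
Let $\Omega,O\subset\R^{N+1}$ be open, let $K$ be Borel, and let $\tau$ be the exit time from $\Omega$. If $\omega^z_\Omega(K\cap O)>0$ for some $z\in\Omega$, then the function
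\[
\phi(\zeta)=\PP^\zeta\big(\tau<\infty,\ Z_\tau\in K,\ Z_t\in O\text{ for all }t\le\tau\big)
\]
has supremum $1$ on $\Omega$.
\end{lemma}

\begin{proof}
For some rational $t_0$, the event
\[
H=\{t_0<\tau<\infty,\ Z_\tau\in K,\ Z([t_0,\tau])\subset O\}
\]
has positive $\PP^z$-probability. Let $\tau_k$ be the first time at which $Z$ is within $1/k$ of $\Omega^c$. By continuity of paths, $H$ belongs to the $\sigma$-field generated by all the $\mathcal F_{\tau_k}$. Hence $\PP^z(H\mid\mathcal F_{\tau_k})\to1$ almost surely on $H$. When $t_0\le\tau_k<\infty$, this conditional probability is at most $\phi(Z_{\tau_k})$.
\end{proof}

All our upper bounds on dimension come from the following counting argument. Suppose that for each $j\ge0$ we have a countable family of sets $P$, called \emph{cells of generation} $\gen P=j$, each with a size $|P|>0$.

\begin{lemma}\label{cover}
Let $\Lambda>1$, and let $G_j$, $j\ge0$, be subsets of a set $S$. Suppose that each cell $P$ of generation $j$ has \emph{ordinary successors}, of generation $j+1$, and \emph{special successors}, of any generations greater than $j$. Assume that the successors cover $S\cap P$, that the special ones cover $G_j\cap P$, and that
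\begin{equation}\label{succ}
\sum_{\rm ordinary}|P'|+\sum_{\rm special}\Lambda^{\gen P'-j}|P'|\le|P|.
\end{equation}
Let $0<\kappa<1$ and $1<\Lambda_1<\Lambda^\kappa$, and let $P_0$ be a cell of generation $0$. Then the points $z\in P_0$ for which $\{j:z\in G_j\}$ has upper density greater than $\kappa$ can be covered by cells of arbitrarily high generation with $\sum\Lambda_1^{\gen P}|P|$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix $k$. Consider all chains of successors that start at $P_0$ and stop at the first cell $P$ with $\gen P\ge k$. Let $\sigma$ be the number of generations that a chain crosses in special steps. Iterating \eqref{succ} gives $\sum\Lambda^{\sigma}|P|\le|P_0|$, the sum being over chains.

Suppose that $z\in P_0$ lies in $G_j$ for at least $\kappa k$ indices $j<k$. Follow a chain of cells containing $z$, taking a special step from generation $j$ whenever $z\in G_j$. This chain has at most $(1-\kappa)k$ ordinary steps, so $\sigma\ge\kappa\gen P$. Such points are therefore covered by cells with
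\[
\sum\Lambda_1^{\gen P}|P|\le(\Lambda_1\Lambda^{-\kappa})^k|P_0|.
\]
Now sum over $k\ge k_0$ and let $k_0\to\infty$.
\end{proof}

Let $\mathcal M$ be either $\R$, with $m=1$, or $(\K,\varrho)$, with $m=Q+2$. The constant $C_0$ in the next definition depends only on $\mathcal M$. It is fixed in the proof of Lemma \ref{solid}.

\begin{definition}
Let $E\subset\mathcal M$ be closed. A point $z$ is \emph{$(r,\rho)$-solid for $E$} if, for every $w$ at distance less than $r$ from $z$, there is a probability measure $\mu$ on $E\cap\overline B(w,\rho)$ such that
\begin{equation}\label{frost}
\mu(B(w',u))\le C_0(u/\rho)^{m-1/8}\qquad\text{for all open balls }B(w',u).
\end{equation}
\end{definition}

The $(r,\rho)$-solid points form a closed set. A point within distance $r'<r$ of an $(r,\rho)$-solid point is $(r-r',\rho)$-solid.

\begin{lemma}\label{solid}
For all $\kappa,\lambda\in(0,1)$ there is $\varepsilon>0$ with the following property. If $E\subset\mathcal M$ is closed and $r_j=2^{-j}r_0$, then the set of $z\in E$ for which
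\[
\{j:\ z\text{ is not }(r_j,\lambda r_j)\text{-solid for }E\}
\]
has upper density greater than $\kappa$ has Hausdorff dimension at most $m-\varepsilon$.
\end{lemma}

\begin{proof}
By \cite{HK} there are $b>1$ and finitely many systems of dyadic cubes in $\mathcal M$ with the following properties. In each system the cubes are nested, and those of generation $j$ partition $\mathcal M$. They have diameter comparable to $b^{-j}$ and volume $|P|$ comparable to $b^{-mj}$. Every ball lies in a cube of comparable diameter from one of the systems.

Call a cube $P$ of generation $j$ \emph{light} if $E\cap P$ can be covered by subcubes $P'$ with
\[
\sum b^{(\gen P'-j)/8}|P'|\le|P|/2 .
\]
Any set is covered by boundedly many cubes of comparable diameter. So if $P$ is not light, then $\HH_\infty^{m-1/8}(E\cap P)\ge cb^{-j(m-1/8)}$. Given $w$ and $\rho$, apply this to the largest cube that contains $w$ and has diameter at most $\rho$. If that cube is not light, Frostman's lemma \cite[Chapter 8]{Mat} gives a measure satisfying \eqref{frost}. This fixes $C_0$.

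Suppose that $z$ is not $(r,\lambda r)$-solid, and take a cube of diameter comparable to $r$ that contains $B(z,2r)$. This cube has a light descendant between $1$ and $q=q(\lambda)$ generations below it. Call such cubes \emph{deficient}. In one of the systems, a point of the set in the statement thus lies in deficient cubes for a set of generations of upper density at least $c\kappa$.

Apply Lemma \ref{cover} in this system, with $S=E$ and with $G_j$ the part of $E$ in deficient cubes of generation $j$. A cube that is not deficient has its children as ordinary successors, and no special ones. A deficient cube $P$ with light descendant $P^*$ has only special successors. These are the other descendants of $P$ in the generation of $P^*$, together with the cubes in the covering of $E\cap P^*$. If $\Lambda\le b^{1/8}$, the left side of \eqref{succ} is at most $\Lambda^q(|P|-|P^*|/2)$. Since $|P^*|\ge c(q)|P|$, condition \eqref{succ} holds for some $\Lambda=\Lambda(q)>1$. The lemma follows with $\varepsilon=\log_b\Lambda_1$.
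\end{proof}

\section{The key estimate}\label{s4}

A solid slice may have zero length, and then almost every line misses it. A set of solid slices of positive $\frac14$-dimensional content, however, stops most lines.

\begin{lemma}\label{key}
Let $R\ge1$, $0<\rho<1$ and $\eta>0$. Let $F\subset[0,3]\times\R$ be closed, with slices $F_u=\{y:(u,y)\in F\}$. Let $S\subset[0,3]$ be compact with $\HH^{1/4}_\infty(S)\ge\eta$. Suppose that $0$ is $(6R,\rho)$-solid for $F_u$ for every $u\in S$. Then the set
\[
\{(p,\vartheta)\in[-R,R]^2:\ p+\vartheta u\notin F_u\text{ for all }u\in S\}
\]
has area at most $C(R)\rho^{1/4}/\eta$.
\end{lemma}

\begin{proof}
Frostman's lemma gives a probability measure $\sigma$ on $S$ with $\sigma(B(u,r))\le Cr^{1/4}/\eta$. Hence, for all $u$ and all $\xi\neq0$,
\begin{equation}\label{sigma}
\int e^{-\xi^2(u-u')^2/2}\,d\sigma(u')\le C\eta^{-1}|\xi|^{-1/4}.
\end{equation}
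Cover $[-5R,5R]$ by consecutive intervals $J_i\subset(-6R,6R)$ of length $\rho$. Let $\mu_{u,i}$ be a measure on $F_u$ as in \eqref{frost}, with $w$ the centre of $J_i$. The admissible pairs $(u,\mu)$ form a compact set, so $\mu_{u,i}$ can be chosen as a Borel function of $u$. Put
\[
m_{u,i}=\rho\,\mu_{u,i}-\mathbf 1_{J_i}\,dy,\qquad m_u=\sum_i m_{u,i}.
\]

We claim that
\[
\Big|\iint|y-y'|^{-3/4}\,dm_{u,i}(y)\,dm_{u,i'}(y')\Big|\le C\rho^{5/4}(1+|i-i'|)^{-7/4}.
\]
For $|i-i'|\le3$ this follows from \eqref{frost}, because $7/8>3/4$. For $|i-i'|\ge4$ it follows from the mean value theorem, because $m_{u,i}$ has total mass zero and total variation at most $2\rho$. Summing over $i$ and $i'$ gives
\begin{equation}\label{energy}
\int|\widehat m_u(\xi)|^2|\xi|^{-1/4}\,d\xi=c\iint|y-y'|^{-3/4}\,dm_u\,dm_u\le CR\rho^{1/4}.
\end{equation}

Let $\psi_\epsilon$ be a nonnegative, compactly supported approximate identity, and put
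\[
f_\epsilon(p,\vartheta)=\int(m_u*\psi_\epsilon)(p+\vartheta u)\,d\sigma(u).
\]
Use Plancherel's theorem in $p$ and integrate in $\vartheta$. Then apply $2ab\le a^2+b^2$, \eqref{sigma} and \eqref{energy}. This gives
\begin{align*}
\iint|f_\epsilon|^2e^{-\vartheta^2/2}\,dp\,d\vartheta
&\le C\iiint|\widehat m_u(\xi)|\,|\widehat m_{u'}(\xi)|\,e^{-\xi^2(u-u')^2/2}\,d\sigma(u)\,d\sigma(u')\,d\xi\\
&\le CR\rho^{1/4}/\eta .
\end{align*}
If $(p,\vartheta)$ belongs to the set in the statement, the compact set $\{(u,p+\vartheta u):u\in S\}$ is at positive distance from $F$. Also $|p+\vartheta u|\le4R$ on $S$. So $f_\epsilon(p,\vartheta)=-1$ for all small $\epsilon$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Dimension drop in space-time, and singularity}\label{s5}

\begin{proof}[Proof of Theorem \ref{spacetime}]
Solidity refers here to $E=\Omega^c$. We first find $\lambda,c_0>0$, depending only on $\LL$, with the following property for every $r>0$:
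\begin{equation}\label{hit}
\parbox{0.8\textwidth}{if $\zeta$ is $(r/2,\lambda r)$-solid, then with $\PP^\zeta$-probability at least $c_0$ the diffusion hits $E$ before leaving $B(\zeta,r/8)$.}
\end{equation}

Fix $c_1$ such that $\overline B((0,-1),c_1)\subset\{-2<t<0\}$. For small $a>0$ put $\lambda=c_1a$ and $w=\zeta\circ(0,-a^2r^2)$. Then $\varrho(w,\zeta)<r/2$, so there is a measure $\mu$ on $E\cap\overline B(w,\lambda r)$ satisfying \eqref{frost}. Let $u=\int\Gamma(\cdot,\zeta')\,d\mu(\zeta')$. By \eqref{gamma} and \eqref{frost} we have $u\le C(ar)^{-Q}$ everywhere. By homogeneity, $u(\zeta)\ge c(ar)^{-Q}$.

The function $u$ solves $\LL u=0$ off the support of $\mu$, and $u(Z_t)=0$ for $t\ge2a^2r^2$. Stop the diffusion on a small neighbourhood of the support, and then shrink the neighbourhood. It follows that $Z$ hits $E$ by time $2a^2r^2$ with probability at least $2c_0$, where $c_0$ does not depend on $a$. For $a$ small, the probability of leaving $B(\zeta,r/8)$ by that time is at most $c_0$. This proves \eqref{hit}.

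Now let $\varrho(z,E)>r$, and let $T$ be the first time at which $Z$ is $(r/2,\lambda r)$-solid. Suppose that $Z_\tau$ is $(r,\lambda r)$-solid. At some time $t<\tau$ we have $\varrho(Z_t,Z_\tau)=r/2$, and then $T\le t$. So the path leaves $B(Z_T,r/8)$ between $T$ and $\tau$. By \eqref{hit} and the strong Markov property,
\begin{equation}\label{once}
\omega^z_\Omega\{\zeta:\zeta\text{ is }(r,\lambda r)\text{-solid}\}\le1-c_0 .
\end{equation}

Let $F$ be the Borel set in Lemma \ref{solid}, for $\kappa=c_0/2$ and $r_0=1$. It has dimension at most $Q+2-\varepsilon$. Average \eqref{once} over $r=2^{-j}$ and apply Fatou's lemma. This gives
\[
(1-c_0/2)\,\omega_\Omega^z(E\setminus F)\le1-c_0\qquad\text{for all }z\in\Omega .
\]
By Lemma \ref{zeroone} with $O=\R^{N+1}$, the measure $\omega^z_\Omega(E\setminus F)$ vanishes for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $E=\R^d\setminus D$. Let $F$ be the set of points of $\partial D$ that are not Lebesgue density points of $E$. Then $|F|=0$. Since $\tau>0$, it suffices to work on the event $\{\tau>t_1\}$ for a fixed $t_1>0$. By (P2) we may fix $\gamma$ and argue for Lebesgue almost every $\xi$.

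Put
\[
T(\xi)=\inf\{t\ge t_1:\xi+\gamma(t)\in E\},\qquad U_t=\{\xi:T(\xi)\ge t\}.
\]
For $t_1\le t'<t$ the set $U_t+\gamma(t')$ misses $E$. Translation is continuous in $L^1_{\rm loc}$, so
\begin{equation}\label{free}
|(U_t+\gamma(t))\cap E|=0\qquad\text{for }t_1<t<\infty .
\end{equation}
For a cube $J$ let $N_J=\{\xi\in J:|J\cap U_{T(\xi)}|<|J|/4\}$. This set is the union of the nested sets $J\cap U_{T(\xi)}$ with $\xi\in N_J$. Hence $|N_J|\le|J|/4$.

Let $N_k$ be the set of $\xi$ with $t_1<T(\xi)<\infty$ such that $E$ fills more than three quarters of every cube of side at most $1/k$ containing $\xi+\gamma(T(\xi))$. If $J$ has side at most $1/k$ and $\xi\in N_k\cap J$, then $J+\gamma(T(\xi))$ is such a cube. By \eqref{free}, $\xi\in N_J$. So $N_k$ has outer density at most $1/4$ in all small cubes, and therefore it is a null set. Thus the exit point is almost surely not a density point of $E$, which means that $F$ carries $\nu^x_D$.

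For the last assertion, fix $t_2>t_1$. The translates $\xi$ for which $\xi+\gamma([t_1,t_2])$ meets a ball of radius $r\le1$ form a set of volume at most $C_\gamma r^{d-1}$. So almost every translate misses a given set of zero $\HH^{d-1}$ measure.
\end{proof}

\section{Dimension drop in the plane}\label{s6}

In this section $n=1$ and $d=2$, so that $V_t=v+W_t$. We write points of the plane as $(s,y)$, and we put $E=\R^2\setminus D$ and $E_s=\{y:(s,y)\in E\}$. Let
\[
\ell_j=4^{-j},\qquad h_j=8^{-j},\qquad \mathcal I_j=\{[i\ell_j,(i+1)\ell_j):i\in\Z\}.
\]
For a small constant $\rho$, fixed in Lemma \ref{deep}, define
\[
\Sigma_j(R)=\{(s,y):\ y\text{ is }(Rh_j,\rho h_j)\text{-solid for }E_s\}.
\]
This set is closed, by weak compactness of the measures in \eqref{frost}. Moving a point of $\Sigma_j(R+R')$ vertically by at most $R'h_j$ gives a point of $\Sigma_j(R)$.

Given constants $R_2$ and $\eta$, let $G_j$ be the set of triples $(s,y,\theta)$ such that $(s,y)\in\Sigma_j(R_2+3)$ and
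\begin{equation}\label{G}
\HH^{1/4}_\infty\big\{s'\in I:\ s'<s,\ (s',y+\theta(s'-s))\in\Sigma_j(R_2)\big\}\le\eta\,\ell_j^{1/4},
\end{equation}
where $I\in\mathcal I_j$ contains $s$. In words, $(s,y)$ is among the first solid points met by the line of slope $\theta$.

The proof requires three lemmas. The first shows that few points have this property at most scales. The other two imply that a solid exit point usually has it.

\begin{lemma}\label{first}
There are absolute constants $\eta,\kappa>0$ with the following property, for all $E$, $R_2$ and $\rho$. The set of $(s,y)$ for which, for some $\theta$, the set $\{j:(s,y,\theta)\in G_j\}$ has upper density greater than $1-4\kappa$ has dimension at most $23/12$.
\end{lemma}

\begin{proof}
The cells of generation $j$ are the sets
\[
P=\{(s,y,\theta):\ s\in I,\ |y-y_0-\theta_0(s-\min I)|\le h_j,\ |\theta-\theta_0|\le2^{-j}\},
\]
with $I\in\mathcal I_j$, $y_0\in h_j\Z$ and $\theta_0\in2^{-j}\Z$. They cover $\R^3$. If $I'\in\mathcal I_{j+i}$ and $I'\subset I$, the part of $P$ over $I'$ is covered by at most $C_116^i$ cells of generation $j+i$. Indeed, there are $C2^i$ choices for the new $\theta_0$ and $C8^i$ for the new $y_0$.

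Define $L$ by $2^L=128C_1$, and put $|P|=2^{-Lj}$ and $\Lambda=2^{L-9/2}$. As ordinary successors of $P$ take at most $64C_1$ cells of generation $j+1$ that cover it. They contribute at most $|P|/2$ to \eqref{succ}.

Let $(s,y,\theta)$ and $(s',y',\theta')$ lie in $G_j\cap P$, with $s'<s$. Then $|y+\theta(s'-s)-y'|\le3h_j$, so $s'$ belongs to the set in \eqref{G}. Choosing $s$ nearly maximal, we see that the projection of $G_j\cap P$ on the $s$-axis has $\frac14$-dimensional content at most $2\eta\ell_j^{1/4}$. For small $\eta$ it is therefore covered by intervals $I'\subset I$, with $I'\in\mathcal I_{j+i(I')}$ and $i(I')\ge1$, such that
\[
\sum_{I'}2^{-i(I')/2}\le C\eta .
\]
As special successors take the cells that cover $P$ over these intervals. Their contribution to \eqref{succ} is at most
\[
C_1|P|\sum_{I'}\big(16\,\Lambda\,2^{-L}\big)^{i(I')}=C_1|P|\sum_{I'}2^{-i(I')/2}\le|P|/2,
\]
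provided that $\eta$ is a small absolute constant.

Let $\kappa=1/(16L)$ and $\Lambda_1=2^{L-19/4}$. Then $\Lambda_1<\Lambda^{1-4\kappa}$. By Lemma \ref{cover}, the triples in question that lie in a given cell of generation $0$ are covered by cells with $\sum2^{-\frac{19}4\gen P}$ arbitrarily small. These cells have bounded slopes. So a cell of generation $j$ projects to a set in the $(s,y)$-plane that is covered by $C2^j$ discs of radius $8^{-j}$. Since $2^j(8^{-j})^{23/12}=2^{-19j/4}$, the lemma follows.
\end{proof}

From now on $\eta$ and $\kappa$ are fixed. We extend $W$ to a two-sided Brownian motion.

\begin{lemma}\label{regular}
There is an absolute constant $M$ such that, almost surely, for every $t>0$ the set
\[
\{j:\ \osc(W;[t-3\ell_j,t])>M2^{-j}\}
\]
has upper density at most $\kappa$.
\end{lemma}

\begin{proof}
For fixed $t$ put
\[
O_j=2^j\osc(W;[t-4\ell_j,t]),\qquad O_j'=2^j\osc(W;[t-4\ell_j,t-\ell_j]).
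\]
Then $O_j\le O_j'+O_{j+1}/2$, and so $\sum_{j\le k}O_j\le2\sum_{j<k}O'_j+2O_k$. The variables on the right are independent. Their laws do not depend on the index, and they have exponential moments. Hence $\PP(\sum_{j\le k}O_j>C_2k)\le8^{-k}$ for an absolute constant $C_2$.

By the Borel--Cantelli lemma, almost surely $\sum_{j\le k}O_j\le C_2k$ for all large $k$ and all $t\in\ell_k\Z\cap[0,k]$. Given any $t>0$, choose such a grid point $t'\in[t,t+\ell_k]$. Then $[t-3\ell_j,t]\subset[t'-4\ell_j,t']$ for $j\le k$. So $M=C_2/\kappa$ works.
\end{proof}

Let $U$ be the open disc of centre $(1,0)$ and radius $1/10$, and suppose that $v\in U$. While $V\in U$, the path is the graph of a function of $s$. Consider $I\in\mathcal I_j$ with $\min I-\ell_j>X^1_0$. Let $T_I$ be the first time at which $X^1=\min I-\ell_j$. If $T_I<\tau$ and $V\in U$ on $[0,T_I]$, let $g_I$ be the affine function whose graph is tangent to the path at time $T_I$. In this case put
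\[
S_I=\{s\in\overline I:\ (s,g_I(s))\in\Sigma_j(R_1)\},
\]
where $R_1$ is chosen below. Call $I$ \emph{rich} if $S_I$ is defined and $\HH_\infty^{1/4}(S_I)\ge\eta\ell_j^{1/4}/2$.

The function $s\mapsto\HH^{1/4}_\infty(S_I\cap(-\infty,s])$ is continuous. For rich $I$, let $s_I$ be the first point at which it equals $\eta\ell_j^{1/4}/2$. We say that the path \emph{passes} $I$ if $X^1$ reaches $s_I$ strictly before $\tau$, with $V\in U$ up to that time. Let $\mathcal E_j$ be the event that the path passes some rich $I\in\mathcal I_j$.

\begin{lemma}\label{deep}
There are absolute constants $R_1$ and $\rho$ such that $\PP(\mathcal E_j)\le\kappa/4$ for all $j$.
\end{lemma}

\begin{proof}
A path that passes some rich interval also passes the first one. Richness of $I$ is determined at time $T_I$. It therefore suffices to show that, given $\mathcal F_{T_I}$, a rich interval $I$ is passed with probability at most $\kappa/4$.

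Restart time and $W$ at $T_I$. Write $\ell=\ell_j$ and $h=h_j$, and let $\theta_0=g_I'$, so that $|\theta_0|\le1$. For $u\ge1/2$,
\[
X^2_{u\ell}-g_I(X^1_{u\ell})=\int_0^{u\ell}(W^2_r-\theta_0W^1_r)\,dr=h\,(p+\vartheta u)+w(u),
\]
where
\begin{gather*}
hp=\int_0^{\ell/2}W^2_r\,dr-\frac\ell2W^2_{\ell/2},\qquad h\vartheta=\ell\,W^2_{\ell/2},\\
w(u)=\int_{\ell/2}^{u\ell}(W^2_r-W^2_{\ell/2})\,dr-\theta_0\int_0^{u\ell}W^1_r\,dr .
\end{gather*}
The vector $(p,\vartheta)$ has a fixed nondegenerate Gaussian law and is independent of $(W^1,w)$. Choose an absolute $R\ge1$ such that, outside an event of probability $\kappa/8$, we have $|p|,|\vartheta|\le R$ and $|w|\le Rh$ on $[1/2,3]$. Put $R_1=7R$.

Condition on $(W^1,w)$, and assume that $|w|\le Rh$ on $[1/2,3]$. We may also assume that $0.9\le V^1\le1.1$ until $X^1$ reaches $s_I$, since otherwise $I$ is not passed. Then $X^1$ crosses $S_I\cap(-\infty,s_I]$ at times $u\ell$, where $u$ ranges over a compact set $S\subset[1/2,3]$ with $\HH^{1/4}_\infty(S)\ge\eta/4$. The set
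\[
F=\big\{(u,y)\in[1/2,3]\times\R:\ \big(X^1_{u\ell},\,g_I(X^1_{u\ell})+w(u)+hy\big)\in E\big\}
\]
is closed, and $0$ is $(6R,\rho)$-solid for $F_u$ whenever $u\in S$.

If the path passes $I$, then $p+\vartheta u\notin F_u$ for all $u\in S$. By Lemma \ref{key}, the conditional probability that this happens with $|p|,|\vartheta|\le R$ is at most $C(R)\rho^{1/4}/\eta$. Choose $\rho$ so that this is at most $\kappa/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $R_2=R_1+C_3M$, where $C_3$ is the absolute constant appearing in Step 3. Let $\varepsilon_1$ be given by Lemma \ref{solid} for $\mathcal M=\R$, with density $\kappa/3$ and $\lambda=\rho/(R_2+3)$. We prove the theorem with $\varepsilon_0=\min(\varepsilon_1/3,1/13)$.

\emph{Step 1: a Frostman piece.} Let $\bar\nu$ be the average of the measures $\nu_D^x$ against a probability measure on the starting points that is equivalent to Lebesgue measure. Suppose that $\bar\nu(K)=0$. Since $Y_t$ has a density, the Markov property gives $\PP^x(t<\tau<\infty,\ X_\tau\in K)=0$ for all $t>0$. Hence $\nu_D^x\ll\bar\nu$ for every $x$, and it suffices to find a small set that carries $\bar\nu$.

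The points $\zeta$ at which $\limsup_{r\to0}r^{\varepsilon_0-2}\,\bar\nu(B(\zeta,r))=\infty$ form a set of dimension at most $2-\varepsilon_0$. Assume, for a contradiction, that this set does not carry $\bar\nu$. Then there is a compact $K\subset E$ with $\bar\nu(K)>0$ and
\begin{equation}\label{K}
\bar\nu(K\cap B(\zeta,r))\le Cr^{2-\varepsilon_0}\qquad\text{for all }\zeta\text{ and }r .
\end{equation}
In particular, $\bar\nu|_K$ has finite $(2-2\varepsilon_0)$-energy. We use the Marstrand--Mattila projection and slicing theorems \cite[Theorems 9.7 and 10.7]{Mat}. They show that, for almost every choice of the direction of the $s$-axis,
\[
\bar\nu|_K=\int\nu_s\,ds,
\]
where $\nu_s$ is a measure on the slice of $K$ at $s$ and has finite $(1-2\varepsilon_0)$-energy for almost every $s$. Call such directions good.

\emph{Step 2: normalization.} Planar Brownian motion does not hit the origin at positive times, so $V_\tau\ne0$ almost surely. Hence there is a vector $v_0\neq0$ with good direction such that, for some starting point, the event $\{X_\tau\in K,\ |V_\tau-v_0|<|v_0|/10\}$ has positive probability. Rotations and the scalings $(t,X,V)\mapsto(a^2t,a^3X,aV)$ preserve the dynamics, so we may assume that $v_0=(1,0)$. By Lemma \ref{zeroone} there is a starting point for which the event
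\[
H=\{\tau<\infty,\ X_\tau\in K,\ V_t\in U\text{ for all }t\le\tau\}
\]
has probability greater than $1/2$. We fix this starting point.

A measure of finite $(1-2\varepsilon_0)$-energy vanishes on sets of dimension at most $1-\varepsilon_1$. Apply Lemma \ref{solid} to each $E_s$, with $r_0=R_2+3$, and keep every third scale. Since $\nu_D^x\ll\bar\nu$, we find that, almost surely on $H$,
\begin{equation}\label{mostly}
\{j:X_\tau\notin\Sigma_j(R_2+3)\}\text{ has upper density at most }\kappa .
\end{equation}

\emph{Step 3: the exit point is among the first solid points.} On $H$ write $X_\tau=(s^*,y^*)$, and let $\theta^*$ be the slope of the path there. Let $j$ be large, and suppose that
\[
X_\tau\in\Sigma_j(R_2+3),\qquad\osc(W;[\tau-3\ell_j,\tau])\le M2^{-j},\qquad(s^*,y^*,\theta^*)\notin G_j .
\]
We claim that $\mathcal E_j$ occurs.

Let $I\in\mathcal I_j$ contain $s^*$. As $j$ is large, $T_I$ is defined, and $0<\tau-T_I\le3\ell_j$. On $[T_I,\tau]$ the slope of the path differs from $\theta^*$ by at most $CM2^{-j}$. Hence
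\[
|g_I(s)-y^*-\theta^*(s-s^*)|\le C_3Mh_j\qquad\text{for }s\in\overline I .
\]
So $S_I$ contains the set in \eqref{G} for the triple $(s^*,y^*,\theta^*)$. That set lies to the left of $s^*$ and has content greater than $\eta\ell_j^{1/4}$. Thus $I$ is rich and $s_I<s^*$, which proves the claim.

\emph{Step 4: conclusion.} By Lemma \ref{deep} and Fatou's lemma, the lower density of $\{j:\mathcal E_j\text{ occurs}\}$ has expectation at most $\kappa/4$. So it is at most $\kappa$ with probability at least $3/4$. Combine this with \eqref{mostly}, Lemma \ref{regular} and Step 3. On a subset of $H$ of probability at least $1/4$, the set $\{j:(s^*,y^*,\theta^*)\in G_j\}$ has upper density at least $1-3\kappa$.

By Lemma \ref{first}, the measure $\nu_D^x$ therefore charges a Borel subset of $K$ of dimension at most $23/12$. So does $\bar\nu$. This contradicts \eqref{K}, because $23/12<2-\varepsilon_0$.
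\end{proof}

\section{Failure of the Jones--Wolff theorem}\label{s7}

We prove Theorem \ref{main}(iii), taking $d=2$ until the last paragraph of the section.

\subsection*{The domain}
Let $\Delta=\{(s,y):0\le y\le\frac13\min(s,1-s)\}$, a triangle with base $[0,1]\times\{0\}$. Define
\begin{align*}
\Phi_1(s,y)&=\tfrac25(s,y),&\Phi_2(s,y)&=(\tfrac25,0)+\tfrac15\big(s,\tfrac13s+\tfrac23y\big),\\
\Phi_3(s,y)&=(\tfrac12,0)+\tfrac1{10}\big(s,\tfrac23s-\tfrac23y\big),&\Phi_4(s,y)&=(\tfrac12,0)+\tfrac12(s,y).
\end{align*}
The bases of the four triangles $\Phi_i(\Delta)$ form the broken line through
\[
(0,0),\quad(\tfrac25,0),\quad(\tfrac35,\tfrac1{15}),\quad(\tfrac12,0),\quad(1,0).
\]
Their apexes are $(\frac15,\frac1{15})$, $(\frac12,\frac1{18})$, $(\frac{11}{20},\frac1{45})$ and $(\frac34,\frac1{12})$. From these coordinates one checks that the four triangles lie in $\Delta$, that consecutive ones share only a vertex, and that the others are disjoint.

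The broken line cuts a slanted notch $\mathcal N$ into $\Delta$. It is the open triangle with vertices $(\frac25,0)$, $(\frac12,0)$ and $(\frac35,\frac1{15})$, together with its open horizontal side. It is disjoint from all the $\Phi_i(\Delta)$.

We shall choose $0<\lambda\le1/100$ and $s_0\in[\frac12,\frac32]$ below. For a word $w=i_1\dots i_k$ put
\[
\Phi_w=(s_0,\tfrac12)+\lambda\,\Phi_{i_1}\circ\dots\circ\Phi_{i_k},\qquad\Delta_w=\Phi_w(\Delta),
\]
and let $J_w$ be the base of $\Delta_w$. Define
\[
D_0=(-3,3)\times(-3,\tfrac12),\qquad D_{k+1}=D_k\cup\bigcup_{|w|=k}\Phi_w(\mathcal N),\qquad D=\bigcup_kD_k .
\]
The open polygon $D_k$ is disjoint from the triangles $\Delta_w$ with $|w|=k$, and their bases are part of its boundary. These triangles form a chain and shrink uniformly. As for the von Koch curve, the broken lines therefore converge to a Jordan arc, and $D$ is a Jordan domain.

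Let $m(w)$ be the number of letters $2$ and $3$ in $w$. The linear part of $\Phi_w$ is
\[
(s,y)\mapsto\ell_w\,(s,\ \theta_ws\pm\beta_wy),\qquad\beta_w=(2/3)^{m(w)}.
\]
Here $\ell_w$ is $\lambda$ times the product of the ratios $\frac25,\frac15,\frac1{10},\frac12$ that correspond to the letters of $w$. This map sends the interval of slopes $[0,1]$ onto an interval $C_w$ of length $\beta_w$. One endpoint of $C_w$ is the slope $\theta_w$ of $J_w$.

Call a slope \emph{inward for $w$} if it lies on the same side of $\theta_w$ as $C_w$. A graph that crosses $J_w$ transversally, with $s$ increasing, enters $\Delta_w$ exactly when its slope is inward for $w$. The maps $\Phi_2$ and $\Phi_3$ send $[0,1]$ onto $[\frac13,1]$ and $[0,\frac23]$, while $\Phi_1$ and $\Phi_4$ preserve slopes. Consequently,
\begin{equation}\label{cone}
\theta\in C_w\ \text{ and }\ \theta\text{ inward for }wi\quad\Longrightarrow\quad\theta\in C_{wi}.
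\end{equation}

\subsection*{The paths}
Start with $X_0=0$ and $V_0=(2,1)$, and with all higher derivatives equal to zero. There are $M\ge1$ and an event $G$ of positive probability on which the following holds. For $0\le t\le1$ we have $|V_t-(2,1)|\le1/10$, and the path is a graph $y=g(s)$ with
\begin{equation}\label{holder}
0.4\le g'\le0.6,\qquad|g'(s)-g'(s')|\le M|s-s'|^{1/3}.
\end{equation}
This follows from the support theorem and the H\"older continuity of Brownian paths. Below, ``the path'' means this graph.

\begin{lemma}\label{flux}
Let $\ell\le1/100$, $\ell^{1/3}\le\beta\le1$, $h\ge\ell\beta$, $\theta_0\in[0,1]$ and $s_1\in[\frac13,\frac53]$. Consider a parallelogram
\[
\{|s-s_1|\le\ell,\ |y-y_1-\theta_0(s-s_1)|\le h\}.
\]
The probability that $G$ occurs and that the path meets this set at a point where $|g'-\theta_0|\le2M\beta$ is at most $Ch\beta$.
\end{lemma}

\begin{proof}
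On this event, \eqref{holder} gives a time interval of length $\ell$ in $[\frac1{10},1]$ during which $X$ stays in a fixed set of area $C\ell h$ and $V$ stays in a fixed set of area $C\beta$. By (P1), the expected time spent in the product of these sets during $[\frac1{10},1]$ is at most $C\ell h\beta$. Divide by $\ell$.
\end{proof}

Say that the path \emph{grazes} $J_w$ if it meets $J_w$ at a point where $|g'-\theta_w|\le2M\ell_w^{1/3}$. Lemma \ref{flux} gives
\begin{equation}\label{two}
\PP(G,\text{ the path meets }J_w)\le C\ell_w,\qquad\PP(G,\text{ the path grazes }J_w)\le C\ell_w^{5/3}.
\end{equation}
The $\frac53$-powers of the four ratios have sum less than $0.7$. So the probability that $G$ occurs and some base is grazed is at most $C\lambda^{5/3}$.

On $G$ the path first leaves $D_0$ through the line $y=\frac12$, at an abscissa in $[\frac56,\frac54]$. We can therefore choose $s_0$ so that, with probability at least $c\lambda$, the event $G$ occurs and this crossing takes place on $J_\emptyset$. The constants $c$ and $C$ do not depend on $\lambda$. Fix $\lambda$ so small that $c\lambda>C\lambda^{5/3}$.

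Let $H$ be the event that $G$ occurs, that the path leaves $D_0$ through $J_\emptyset$, that it grazes no base, and that it meets no endpoint of a base. The last condition excludes only a null event, by Lemma \ref{flux}. Thus $\PP(H)>0$.

\begin{lemma}\label{branch}
On $H$ there is an infinite word, with prefixes $w_k$, such that for every $k$ the path meets $J_{w_k}$, the point $X_\tau$ lies in $\Delta_{w_k}$, and the slope $\theta^*$ of the path at $X_\tau$ lies in $C_{w_k}$.
\end{lemma}

\begin{proof}
Suppose that the path first leaves $D_k$ at a point of $J_w$, with $|w|=k$. Its slope there is inward for $w$, and differs from $\theta_w$ by more than $2M\ell_w^{1/3}$. By \eqref{holder} the slope stays inward while $s$ increases by $\ell_w$, which is the horizontal extent of $\Delta_w$. In particular the path does not return to $J_w$.

If the crossing point lies on $J_{w1}$ or $J_{w4}$, the path leaves $D_{k+1}$ at the same point. Otherwise it enters the notch $\Phi_w(\mathcal N)$ and leaves $D_{k+1}$ through $J_{w2}$ or $J_{w3}$. This defines the words $w_k$ inductively.

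The successive exit points converge to the point $\bigcap_k\Delta_{w_k}$, which is not in $D$. It is therefore $X_\tau$. By the first paragraph, $\theta^*$ is inward for every $w_k$. Since $\theta^*\in[0,1]$, induction and \eqref{cone} give $\theta^*\in C_{w_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The letters $2$ and $3$ occur with positive frequency. Indeed,
\[
\sum_{|w|=k,\ m(w)\le k/100}\ell_w\le6^{k/100}\sum_{|w|=k}6^{-m(w)}\ell_w=\lambda\,\big(0.95\cdot6^{1/100}\big)^k,
\]
and $0.95\cdot6^{1/100}<1$. By \eqref{two} and the Borel--Cantelli lemma there are $k_0$ and an event $H'\subset H$ of positive probability on which $m(w_k)>k/100$ for all $k\ge k_0$. We show that, for all small $r$ and all $\zeta$,
\begin{equation}\label{ball}
\PP(H',\ X_\tau\in B(\zeta,r))\le Cr^{1+1/1000}.
\end{equation}

Let $m$ be the largest integer with $\lambda15^{-100(m+1)}\ge r$. Since $\log\frac32/(100\log15)>1/1000$, we have $(2/3)^m\le r^{1/1000}$ for small $r$. On $H'$, let $u$ be the prefix that ends with the $m$-th letter from $\{2,3\}$. Let $w$ be the prefix that ends just before the next such letter. For small $r$ we have $|w|<100(m+1)$. Each letter multiplies $\ell_w\beta_w$ by at least $1/15$, so $\ell_w\beta_w\ge r$.

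The point $X_\tau$ lies in $\Delta_{w2}\cup\Delta_{w3}$, and hence over the middle fifth of the horizontal extent of $\Delta_w$. Over the middle three fifths, the vertical sections of $\Delta_w$ have length at least $\ell_w\beta_w/15$. The sides of $\Delta_w$ have slopes of modulus at most $2$. It follows that
\[
|\Delta_u\cap B(X_\tau,r)|\ge|\Delta_w\cap B(X_\tau,r)|\ge cr^2 .
\]

No word that ends with its $m$-th letter from $\{2,3\}$ is a proper prefix of another such word. The corresponding triangles $\Delta_u$ therefore have disjoint interiors. So only a bounded number of words $u$ can occur on the event in \eqref{ball}, because each occupies area $cr^2$ in $B(\zeta,2r)$. For each of them, $\theta^*$ lies in the interval $C_u$, whose length is at most $r^{1/1000}$. Lemma \ref{flux}, with $\ell=r$, $h=2r$ and $\beta=r^{1/1000}$, now gives \eqref{ball}.

By \eqref{ball}, the measure $\nu_D^x$ dominates a nonzero measure that vanishes on all sets of dimension less than $1+10^{-3}$. This settles the case $d=2$.

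For $d\ge3$ take the domain $D\times(-1,1)^{d-2}$, and start the remaining coordinates $X''$ at rest at the origin. They are independent of the first two. So, with positive probability, $H'$ occurs and $X''$ stays in $(-1,1)^{d-2}$ up to time $1$. On this event the exit time is the planar one, and it lies in $[\frac1{10},1]$. Given the planar path, $X''$ has a uniformly bounded density at that time. Hence the analogue of \eqref{ball} holds with exponent $d-1+10^{-3}$.
\end{proof}

\section{The Dirichlet problem, and external forces}\label{s8}

\begin{proof}[Proof of Corollary \ref{cor1}]
When the diffusion leaves $\Omega$, either its position is still in $D$, or it is leaving $D$ for the first time. In the second case the position lies in $F$ almost surely. So $f=g$ almost everywhere with respect to each $\omega_\Omega^z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Stop the process at time $k$, or when $(X,V)$ leaves the ball of radius $k$, whichever comes first. By Girsanov's theorem, the laws of the stopped processes with and without the force $b$ are equivalent. Letting $k\to\infty$, we see that the two laws of the exit position have the same null sets. Every assertion of Theorem \ref{main} depends only on these null sets.
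\end{proof}

\end{document}
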